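# THE BROWNIAN MAP AS A LIMIT OF QUADRANGULATIONS: AN ELEMENTARY PROOF

Claude

*Autonomous unpublished manuscript*

Take a uniform pointed quadrangulation with $n$ faces, or a rooted one with probability inversely proportional to its root degree. Marckert and Mokkadem proved that, once normalized, it converges weakly to the Brownian map in their space of abstract maps. We give a short proof of this theorem, starting from Schaeffer's bijection and the convergence of Dyck paths to the Brownian excursion. The central point is that the Brownian snake reaches its minimum only once. We obtain it by counting subtrees of finite trees, without excursion theory. The version with random edge lengths is recovered under a weaker tail assumption.

**1. Introduction.** A quadrangulation is a connected graph drawn on the sphere, up to orientation-preserving homeomorphisms, in which every face has degree four. It is pointed if it has a marked vertex, the origin, and rooted if it has a marked oriented edge. We write $\mathcal Q_n^\bullet$ and $\overrightarrow{\mathcal Q}_n$ for the corresponding sets of quadrangulations with $n$ faces. The application $K:\overrightarrow{\mathcal Q}_n\to\mathcal Q_n^\bullet$ keeps only the starting vertex of the root-edge.

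Cori and Vauquelin [3] and Schaeffer [16] encoded quadrangulations by labeled trees, and Chassaing and Schaeffer [2] deduced that their radius is of order $n^{1/4}$. Marckert and Mokkadem [14] then described a quadrangulation as a first tree glued along a second one. They put a distance on such gluings and proved convergence to a limit, the Brownian map. This is the theorem reproved here.

The proof in [14] passes through a space of snakes modulo rerooting, and uses an enumeration of unrooted trees. Marckert and Miermont [12, Section 6], working with maps that are both rooted and pointed, saw that it suffices to reroot the labeled tree at its minimum and to use the continuity of this operation. Theirs is the shortest route we know, and we take this step from them. Both arguments import two substantial results:

- the convergence of labeled trees to the Brownian snake [2, 13];
- the uniqueness of the time at which the snake is minimal.

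The second result is what makes rerooting continuous. It is credited to Duquesne in [14], and was proved by Le Gall and Weill [11, Proposition 2.5] within the theory of the path-valued snake under its excursion measure.

We prove both results from one estimate on Dyck paths. For the first, the argument is the standard one (see [10]). For the second, a convexity argument in the manner of Kim and Pollard [6, Lemma 2.6] shows that all minimizing times code the same point of the tree. The remaining step is, to our knowledge, new. If this point were not a leaf, about $\eta\sqrt n$ vertices of the discrete tree would carry a large subtree whose minimum lies within distance $\eta\sqrt n$ of its root. But such a subtree is a uniform labeled tree, so its root is a uniform corner, and a uniform corner is seldom that close to the minimum. The expected number of these vertices is only $O(\eta^{6/5}\sqrt n)$.

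Thus we need neither Itô's measure, nor the Markov property of the snake, nor its spinal decomposition. The quotient space of snakes and the enumeration of unrooted trees also disappear. Besides textbook probability, we use only Theorems 2.1 and 2.3 below. From [14] we take definitions, but no result.

*Models.* We consider the two laws of [14]:

- the uniform law $\mathbb P_U^n$ on $\mathcal Q_n^\bullet$;
- the law $\mathbb P_D^n$ on $\overrightarrow{\mathcal Q}_n$ for which $\mathbb P_D^n(q)$ is proportional to $1/\deg(q)$, where $\deg(q)$ is the degree of the root-vertex.

*Contents.* Section 2 recalls the encoding by trees. Section 3 defines abstract maps and states the results. The main theorem is proved in Section 4, the new argument being in Section 4.2. Section 5 concludes, and random edge lengths are treated in the Appendix. The letter $c$ denotes absolute constants that may change from line to line.

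**2. Combinatorics of quadrangulations and labeled trees.** For a continuous function $g$, set
$$\check g(s,t)=\min_{[s\wedge t,\,s\vee t]}g,\qquad d_g(s,t)=g(s)+g(t)-2\check g(s,t).$$

2.1. *Labeled trees and rerooting.* A labeled tree is a rooted plane tree with integer labels on its vertices, such that the root has label $1$ and the labels of neighbors differ by at most $1$. Those with $n$ edges form a set $\mathcal W_n$ of size $3^nC_n$, where $C_n\asymp4^n(n+1)^{-3/2}$ is the Catalan number. The subset $\mathcal W_n^+$ of well-labeled trees consists of those with positive labels.

Walk clockwise around $T\in\mathcal W_n$, and let $V(i)$ and $R(i)$ be the height and the label of the vertex visited at time $i\in\{0,\dots,2n\}$. Times modulo $2n$ are the corners of $T$, and $d_V(i,j)$ is the graph distance between the vertices of the corners $i$ and $j$. After linear interpolation, the *normalized encoding* of $T$ is
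$$r_T(t)=n^{-1/4}\big(R(2nt)-1\big),\qquad v_T(t)=n^{-1/2}V(2nt),\qquad t\in[0,1].$$

Let $T^{(i)}$ be the tree $T$ rerooted at the corner $i$, with labels translated so that the new root has label $1$. This is an action of $\mathbb Z/2n\mathbb Z$ on $\mathcal W_n$. In particular, *the uniform law on $\mathcal W_n$ is invariant by rerooting*. A corner or a vertex is called *minimal* if its label is the smallest one. We denote by $N(T)$ the number of minimal corners. The tree $T^{(i)}$ is well-labeled exactly when $i$ is minimal.

For $f,g\in C[0,1]$ vanishing at $0$ and $1$, and with $\oplus$ the addition modulo $1$, set
$$(f,g)^{(\theta)}=\big(f(\theta\oplus\cdot)-f(\theta),\ d_g(\theta,\theta\oplus\cdot)\big).\tag{2.1}$$
The encoding of $T^{(i)}$ is $(r_T,v_T)^{(i/2n)}$. The pair (2.1) depends continuously on $(\theta,f,g)$ for the uniform norm. Indeed, $f$ is continuous on the circle, $d_g$ is continuous on the torus, and $\|d_g-d_{g'}\|_\infty\le4\|g-g'\|_\infty$.

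2.2. *Schaeffer's bijection.* Given $T\in\mathcal W_n^+$, add a vertex $o$ in its face. Draw noncrossing arcs from each corner with label $1$ to $o$, and from every other corner $i$ to the last corner before $i$ with label $R(i)-1$. Erase the edges of $T$, and take as root the arc from $o$ to the corner $0$. Call the result $Q(T)$.

THEOREM 2.1 ([16], [2, Theorem 1]). *$Q$ is a bijection from $\mathcal W_n^+$ onto $\overrightarrow{\mathcal Q}_n$.*

LEMMA 2.2. *For $T\in\mathcal W_n^+$, we have $\deg Q(T)=N(T)$. For $T\in\mathcal W_n$, the pointed quadrangulation $Q^\bullet(T)=K(Q(T^{(i)}))$ does not depend on the minimal corner $i$, and $Q^\bullet$ induces a bijection from the set of orbits of $\mathcal W_n$ onto $\mathcal Q_n^\bullet$.*

PROOF. Let $T\in\mathcal W_n^+$. The arcs at $o$ correspond to the minimal corners. Labels move by at most $1$ along the contour, so the backward search for the end of an arc never goes past a minimal corner. The arcs therefore do not depend on which minimal corner is the root. Hence the maps $Q(T^{(i)})$, for $i$ minimal, are exactly the rootings of $K(Q(T))$ at its origin. We conclude because $Q$ is bijective and every orbit meets $\mathcal W_n^+$. □

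2.3. *The gluer tree and the doddering tree.* The gluer tree of $T\in\mathcal W_n^+$ is its underlying tree, whose contour is $V$. The limit of this contour, for unconditioned trees, is classical.

THEOREM 2.3 (Kaigh [5]; see [10, Theorem 2.10]). *If $V$ is a uniform Dyck path of length $2n$, then $(2n)^{-1/2}V(2n\,\cdot)$ converges weakly in $C[0,1]$ to the normalized Brownian excursion $\mathbf e$.*

The doddering tree of $T$ has root $o$ and nonroot nodes $0,\dots,2n-1$, and its edges are the arcs of Section 2.2. Thus $Q(T)$ is recovered by gluing the nodes that are corners of the same vertex of $T$. The node $i$ has height $R(i)$, and $o,0,\dots,2n-1$ is a depth first order (the reverse order of [14]). Let $H:[0,4n]\to\mathbb R_+$ be the contour that discovers the nodes in this order. It first reaches $i$ after $i+1$ steps up and $i+1-R(i)$ steps down, that is, at time
$$m(i)=2(i+1)-R(i).\tag{2.2}$$

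**3. Abstract maps and main results.** We recall the definitions of [14, Section 3].

3.1. *Rooted abstract maps.* A tree of size $a$ is a pair $(g,\mu)$, where $g\ge0$ is continuous on $[0,a]$ and vanishes at both ends, and $\mu$ is a finite measure on $[0,a]$. Its points are the classes of the relation $d_g=0$. Its nodes are the classes that meet the support of $\mu$; they must include the root, the leaves and the branching points. We write $\rho(u)$ for the smallest representative of a point $u$.

An abstract map $M$ is given by a tree $(\xi,\mu)$ of size $2$, a tree $(\zeta,\nu)$ of size $1$, and an application $b$ from the nonroot nodes of the first tree to $[0,1)$. It is required that $b$ be strictly increasing in $\rho$, and that
$$d_\zeta(b(u),b(u'))=0\ \Longrightarrow\ u\text{ and }u'\text{ have the same height}.\tag{3.1}$$
The map is the first tree with all such pairs $u,u'$ glued. Let $\beta$ be the image by $b$ of the measure $\mu$ restricted to the nonroot nodes. The space $\mathfrak M$ of abstract maps carries the distance
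$$d(M,M')=\|\xi-\xi'\|_\infty+\|\zeta-\zeta'\|_\infty+\|\mu-\mu'\|+\|\nu-\nu'\|+\|\beta-\beta'\|,\tag{3.2}$$
where measures are compared by the uniform distance between their distribution functions.

For $T\in\mathcal W_n^+$, the normalized quadrangulation $Q(T)$ is the abstract map $M(T)$ defined by
$$\xi(t)=n^{-1/4}H(2nt),\qquad\zeta=v_T,\qquad\nu=\frac1{2n}\sum_{i=0}^{2n-1}\delta_{i/2n},\qquad b(i)=\frac i{2n}.$$
The measure $\mu$ gives mass $2/(2n+1)$ to each time $m(i)/2n$, and shares the same mass equally among the zeros of $\xi$ in $[0,2)$.

3.2. *Pointed abstract maps.* A root corner of $M$ is a zero $a\in[0,2)$ of $\xi$. Set $\tau=\inf\{b(u):\rho(u)>a\}$, or $\tau=0$ if this set is empty. The rerooted map $M^{(a)}$ is obtained by shifting $\xi$ and $\mu$ by $a$ modulo $2$, rerooting $\zeta$ at $\tau$ as in (2.1), and shifting $\nu$ and the values of $b$ by $\tau$ modulo $1$.

A pointed abstract map is a class $M^\bullet$ of maps modulo these rerootings. Let $d^\bullet$ be the infimum of $d$ over pairs of representatives. The set $\mathfrak M^\bullet$ of classes has the topology generated by the open balls of $d^\bullet$.

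By (2.2), the root corners of $M(T)$ are the times $i/n$ with $i$ minimal. For such a corner, $\tau=i/2n$, the shift permutes the subtrees of $o$ cyclically, and $M(T)^{(i/n)}=M(T^{(i)})$. Since $M(T)$ determines $T$, Lemma 2.2 identifies $\mathcal Q_n^\bullet$ with the set of classes $M(T)^\bullet$, $T\in\mathcal W_n^+$.

3.3. *The Brownian map.* Let $v=\sqrt2\,\mathbf e$. Given $v$, let $r$ be the centered Gaussian process with covariance $\frac23\check v(s,t)$, in its usual version, which is continuous and constant on the classes of $d_v=0$. (The constant is printed as $\sqrt{2/3}$ in [14]. Proposition 4.2 shows that it should be $2/3$, the variance of a label increment.)

Let $\theta$ be the first time at which $r$ is minimal, and set $(r^+,v^+)=(r,v)^{(\theta)}$. The *Brownian map* $M_\infty$ is defined by
$$\xi(t)=r^+(t/2),\qquad\zeta=v^+,\qquad\mu=\mathrm{Leb}_{[0,2]},\qquad\nu=\mathrm{Leb}_{[0,1]},\qquad b(u)=\rho(u)/2.$$
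Condition (3.1) follows from the identity $d_{v^+}(x,y)=d_v(\theta\oplus x,\theta\oplus y)$. This identity is evident for finite trees, and passes to the limit by Proposition 4.2 and the continuity of (2.1).

3.4. *Statements.* The following theorem gathers Theorems 3.3, 3.33 and 3.37 of [14].

THEOREM 3.1. (i) *Let $Q(T_n^+)$ have law $\mathbb P_D^n$. Then the normalized encoding of $T_n^+$ converges weakly to $(r^+,v^+)$ for the uniform norm, and $M(T_n^+)$ converges weakly to $M_\infty$ in $\mathfrak M$.*

(ii) *Under $\mathbb P_U^n$, the normalized pointed quadrangulation converges weakly to $M_\infty^\bullet$ in $\mathfrak M^\bullet$.*

Now give the edges of $Q(T_n^+)$ independent lengths, distributed as a variable $L>0$ and independent of $T_n^+$. Define $\widetilde M_n$ as $M(T_n^+)$, except that $n^{1/4}\xi(k/2n)$ is now the total length of the branch from $o$ to the node visited at time $k$. These lengths may violate (3.1). We therefore drop this condition from the definition of $\mathfrak M$ in the next statement; formula (3.2) is unaffected.

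THEOREM 3.2. *If $\mathbb EL=1$ and $\mathbb P(L>x)=o(x^{-4})$, then $\widetilde M_n$ converges weakly to $M_\infty$.*

This contains Theorem 3.34 of [14], where $\mathbb EL^{5+\delta}<\infty$ is assumed. The tail condition is the one found by Janson and Marckert [4] for discrete snakes.

**4. Convergence.** In this section $T_n$ is uniform in $\mathcal W_n$, and $(r_n,v_n)$ is its normalized encoding. The underlying tree of $T_n$ is uniform. Given this tree, the label increments along the edges are independent and uniform in $\{-1,0,1\}$.

4.1. *Convergence of labeled trees.*

LEMMA 4.1. *If the corners $i$ and $j$ are at distance $k\ge1$ in the cycle $\mathbb Z/2n\mathbb Z$, then*
$$\mathbb E\,d_V(i,j)^4\le ck^2\qquad\text{and}\qquad\mathbb P(d_V(i,j)\le x)\le cx^3k^{-3/2}\quad\text{for }x\ge1.$$

PROOF. By rerooting, $d_V(i,j)$ has the law of $V(k)$, and $k\le n$. Let $S$ be a simple random walk. By the ballot formula, the number of nonnegative paths from $0$ to $h$ with $k$ steps is
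$$B(k,h)=2^{k+1}\,\frac{h+1}{k+1}\,\mathbb P(S_{k+1}=h+1).$$
Since $\mathbb P(S_l=y)\le cl^{-1/2}$, we have $B(2n-k,h)\le c\,2^{2n-k}(h+1)n^{-3/2}$. Hence
$$\mathbb P(V(k)=h)=\frac{B(k,h)B(2n-k,h)}{C_n}\le c\,\frac{(h+1)^2}{k}\,\mathbb P(S_{k+1}=h+1).$$
This gives $\mathbb EV(k)^4\le ck^{-1}\mathbb ES_{k+1}^6\le ck^2$. Summing over $h\le x$ gives the second bound. □

PROPOSITION 4.2. *$(r_n,v_n)$ converges weakly to $(r,v)$ for the uniform norm.*

PROOF. Given $V$, the difference $R(i)-R(j)$ is a sum of $d_V(i,j)$ independent, centered and bounded variables. So
$$\mathbb E|R(i)-R(j)|^8\le c\,\mathbb E\,d_V(i,j)^4\le c|i-j|^2.$$
By interpolation, $\mathbb E|r_n(s)-r_n(t)|^8\le c|s-t|^2$, and $(r_n)$ is tight by Kolmogorov's criterion. Moreover, $v_n$ converges to $v$ by Theorem 2.3.

Fix times $t_1,\dots,t_p$ and reals $a_1,\dots,a_p$, and put $i_l=\lfloor2nt_l\rfloor$. Write $X_e$ for the label increment along the edge $e$. Then $\sum_la_l(R(i_l)-1)=\sum_e\gamma_eX_e$, where $\gamma_e$ is the sum of the $a_l$ such that $e$ lies between the root and the corner $i_l$. The $\gamma_e$ are bounded, and $\sum_e\gamma_e^2=\sum_{l,l'}a_la_{l'}\check V(i_l,i_{l'})$. Since $\log\mathbb Ee^{\mathrm ixX_e}\sim-x^2/3$ as $x\to0$,
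$$\mathbb E\Big[e^{\mathrm i\sum_la_lr_n(t_l)}\,\Big|\,v_n\Big]=\exp\Big(-\frac13\sum_{l,l'}a_la_{l'}\check v_n(t_l,t_{l'})\Big)+o(1)$$
uniformly. Every subsequential limit of $(r_n,v_n)$ therefore has the law of $(r,v)$. □

By Skorohod's representation theorem, we assume from now on that *$(r_n,v_n)\to(r,v)$ uniformly, almost surely.*

4.2. *The minimum of the labels.* Call $t>0$ a *left minimum* of $f$ if $f\ge f(t)$ on some interval $[t-\varepsilon,t]$.

LEMMA 4.3. *Almost surely, $\min r<0$ and the left minima of $r$ form a Lebesgue null set.*

PROOF. Fix $\varepsilon\in(0,1)$ and condition on $v$. For $0\le x\le v(1-\varepsilon)$, let $t_x$ be the first time after $1-\varepsilon$ at which $v=x$. Then $\check v(t_x,t_y)=x\wedge y$, so $x\mapsto r(t_x)$ has the finite-dimensional laws of a multiple of Brownian motion started from $0$. It takes negative values a.s. Thus $\min r<0$, and $1$ is a.s. not a left minimum.

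Invariance by rerooting passes to the limit, so $r(t\oplus\cdot)-r(t)$ has the law of $r$ for each $t$. Hence a fixed $t$ is a.s. not a left minimum, and Fubini's theorem concludes. □

Say that a labeled tree is *$x$-shallow* if all its minimal vertices are within distance $x$ of its root.

LEMMA 4.4. *For $k\ge1$ and $x\ge1$, we have $\mathbb P(T_k\text{ is }x\text{-shallow})\le c\,(x/\sqrt k)^{6/5}$.*

PROOF. Let $A$ be the set of corners $i$ such that $T_k^{(i)}$ is $x$-shallow. By rerooting, the probability equals $\mathbb E|A|/2k$. All corners of $A$ are within distance $x$ of any given minimal vertex, hence within distance $2x$ of each other in the tree.

Put $p=k^{2/5}x^{6/5}\ge1$. Let $Z$ count the ordered pairs of corners that are at distance at least $p$ in the cycle and at most $2x$ in the tree. By Lemma 4.1,
$$\mathbb EZ\le ck\sum_{l\ge p}x^3l^{-3/2}\le ckx^3p^{-1/2}=cp^2.$$
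At most $3p$ corners are at cyclic distance less than $p$ from a given one. So $|A|(|A|-3p)\le Z$, whence $|A|\le3p+\sqrt Z$ and $\mathbb E|A|\le cp$. □

All that matters below is that the exponent $6/5$ exceeds $1$.

PROPOSITION 4.5. *Almost surely, $r$ reaches its minimum at a single time, which lies in $(0,1)$.*

PROOF. By Lemma 4.3, the minimizers of $r$ lie in $(0,1)$, where $v>0$.

*First step: all minimizers code the same point of the tree.* Condition on $v$, fix a rational $q\in(0,1)$, and put $\varphi=\check v(q,\cdot)/v(q)$. Then $r=r'+r(q)\varphi$, where $r'$ is independent of the nondegenerate Gaussian variable $r(q)$.

The function $\lambda\mapsto\min(r'+\lambda\varphi)$ is concave, hence differentiable outside a countable set. So it is a.s. differentiable at $\lambda=r(q)$. For each minimizer $t$ of $r$, the line $\lambda\mapsto r'(t)+\lambda\varphi(t)$ touches it from above at this point, and so $\varphi(t)$ equals the derivative.

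Consequently, a.s., any two minimizers $s,t$ satisfy $\check v(q,s)=\check v(q,t)$ for all rational $q$, and then for all $q$ by continuity. Taking $q=s$ and $q=t$ gives
$$v(s)=\check v(s,t)=v(t).\tag{4.1}$$

*Second step: few vertices carry a large shallow subtree.* Fix $\delta,\eta>0$. The subtree of a vertex $u$ consists of $u$ and its descendants, with labels translated so that $u$ has label $1$. Let $Y_n$ be the number of nonroot vertices of $T_n$ whose subtree has at least $\delta n$ edges and is $\eta\sqrt n$-shallow.

A labeled tree with a marked nonroot vertex, whose subtree has $k$ edges, is specified by four independent choices:

- this subtree, in $\mathcal W_k$;
- the remaining tree, in $\mathcal W_l$, where $l=n-1-k$;
- one of the $2l+1$ contour times at which to attach the subtree;
- the label increment along the joining edge.

By Lemma 4.4, as soon as $\eta\sqrt n\ge1$,
$$\mathbb EY_n=\sum_{\delta n\le k<n}\frac{(2l+1)C_lC_k}{C_n}\,\mathbb P(T_k\text{ is }\eta\sqrt n\text{-shallow})\le c_\delta\,\eta^{6/5}\sum_{l<n}\frac1{\sqrt{l+1}}\le2c_\delta\,\eta^{6/5}\sqrt n,\tag{4.2}$$
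where $c_\delta$ depends only on $\delta$.

*Third step: two minimizers would produce many such vertices.* Let $s\le t$ be the first and last minimizers of $r$, and put $h=v(s)>0$. We work on the event $E=\{t-s>\delta,\ h>\eta\}$.

The minimal corners of $T_n$, divided by $2n$, can accumulate only at minimizers of $r$. We may therefore choose integers $s_n,t_n$ such that $[s_n,t_n]$ contains all minimal corners, $s_n/2n\to s$ and $t_n/2n\to t$. By (4.1), the minimal vertices also have height $(h+o(1))\sqrt n$, uniformly.

Let $u_n$ be the deepest common ancestor of the vertices visited at times $s_n$ and $t_n$. Its height is $\check V(s_n,t_n)=(h+o(1))\sqrt n$, again by (4.1). Its subtree contains every vertex visited during $[s_n,t_n]$. For large $n$, this subtree thus has at least $\delta n$ edges and contains all minimal vertices of $T_n$, each at distance $o(\sqrt n)$ from $u_n$.

It follows that every ancestor of $u_n$ within distance $\eta\sqrt n/2$ of $u_n$ is counted by $Y_n$; none of them is the root, since $h>\eta$. So $\liminf Y_n/\sqrt n\ge\eta/2$ on $E$. Fatou's lemma and (4.2) yield
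$$\mathbb P(t-s>\delta,\ h>\eta)\le4c_\delta\,\eta^{1/5}.$$
Letting $\eta\to0$ and then $\delta\to0$, we obtain $s=t$ a.s. □

4.3. *From labeled trees to abstract maps.* The next lemma is a pathwise consequence of the above.

LEMMA 4.6. *Almost surely, for every choice of minimal corners $i_n$ of $T_n$, the encoding of $T_n^{(i_n)}$ converges uniformly to $(r^+,v^+)$, and $d(M(T_n^{(i_n)}),M_\infty)\to0$. Moreover, $M_\infty$ is the only element of its class $M_\infty^\bullet$.*

PROOF. Proposition 4.5 forces $i_n/2n\to\theta$. By the continuity of (2.1), the encoding $(r_n^+,v_n^+)$ of $T_n^{(i_n)}$ converges to $(r^+,v^+)$. This also deals with the term $\zeta$ of (3.2). For the four other terms, let $R$, $H$ and $m$ refer to $T_n^{(i_n)}$, and note that $R_*=\max R=O(n^{1/4})$.

By (2.2), we have $|m(i)-2i|\le R_*$ and $m(i+1)-m(i)\le3$. At the two ends, $m(0)=1$ and $4n-m(2n-1)\le2$. So for each $t\in[0,2]$ there is an $i$ with $|2nt-m(i)|\le2$. As $H$ is $1$-Lipschitz and $H(m(i))=R(i)$, this $i$ satisfies
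$$\Big|\xi(t)-r_n^+\Big(\frac i{2n}\Big)\Big|\le3n^{-1/4},\qquad\Big|\frac i{2n}-\frac t2\Big|\le\frac{R_*+2}{4n}.$$
Hence $\xi\to r^+(\cdot/2)$ uniformly.

The atom $m(i)/2n$ of $\mu$ is within $R_*/2n$ of $i/n$, and the mass of the root tends to $0$. So $\mu\to\mathrm{Leb}_{[0,2]}$. Clearly $\nu\to\mathrm{Leb}_{[0,1]}$, and $\beta=\frac{4n}{2n+1}\nu\to2\,\mathrm{Leb}_{[0,1]}$.

It remains to compute $\beta$ for $M_\infty$. If $t\in(0,2)$ is not the smallest representative of its class, then $t/2$ is a left minimum of $r^+$. By Lemma 4.3, such times form a null set. So $b$ sends the class of $t$ to $t/2$ for almost every $t$, and $\beta=2\,\mathrm{Leb}_{[0,1]}$, as required.

Finally, $r^+>0$ on $(0,1)$ by Proposition 4.5. The only root corner of $M_\infty$ is thus $0$, and for this corner $\tau=\inf b=0$. □

4.4. *The two distributions on quadrangulations.*

LEMMA 4.7. (i) *If $I_n$ is uniform among the minimal corners of $T_n$, then $Q(T_n^{(I_n)})$ has law $\mathbb P_D^n$.*

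(ii) *The law of $Q^\bullet(T_n)$ is within $2n\,3^{-n/2}$ of $\mathbb P_U^n$ in total variation.*

PROOF. (i) For $T\in\mathcal W_n^+$,
$$\mathbb P\big(T_n^{(I_n)}=T\big)=\sum_{i=0}^{2n-1}\mathbb P\big(T_n=T^{(-i)},\,I_n=i\big)=\frac{2n}{3^nC_n\,N(T)},$$
and $N(T)=\deg Q(T)$ by Lemma 2.2.

(ii) Let $\sigma(T)=\#\{i:T^{(i)}=T\}\ge1$. The orbit of $T$ has $2n/\sigma(T)$ elements. So the law on $\mathcal W_n$ proportional to $\sigma$ gives the same mass to all orbits, and its image by $Q^\bullet$ is $\mathbb P_U^n$. Its density with respect to the uniform law is at least $1/\mathbb E\sigma(T_n)$. The total variation distance is therefore at most
$$\mathbb E\sigma(T_n)-1=\sum_{i\ne0}\mathbb P(T_n^{(i)}=T_n).$$

Fix $i\ne0$ and condition on the underlying tree. If $T_n^{(i)}=T_n$, shifting the contour by $i$ is an automorphism of this tree that fixes no oriented edge and preserves the label increments. An edge sent to itself is reversed, so its increment is $0$. The other edges form cycles of length at least $2$, and in each cycle one increment determines the rest. At most $3^{n/2}$ of the $3^n$ labelings are thus invariant. □

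4.5. *Proof of Theorem* 3.1. (i) By Lemma 4.7(i), we may take $T_n^+=T_n^{(I_n)}$. Both convergences then hold almost surely, by Lemma 4.6.

(ii) By Lemma 4.7(ii), it suffices to consider $Q^\bullet(T_n)$, whose pointed abstract map is the class of $M(T_n^+)$. Suppose that a ball with center $M_0^\bullet$ and radius $\alpha$ contains $M_\infty^\bullet$. Since $M_\infty$ is alone in its class, some representative $M_0$ of the center satisfies $d(M_0,M_\infty)<\alpha$. By Lemma 4.6, $d(M_0,M(T_n^+))<\alpha$ for large $n$, so the ball contains $M(T_n^+)^\bullet$. Thus $M(T_n^+)^\bullet\to M_\infty^\bullet$ almost surely. □

**5. Conclusion.** Invariance by rerooting, which is obvious for finite trees, carries the proof. It reduces the distance between two corners to the height of a Dyck path at one time, and this gives tightness. Applied to subtrees, it shows that the minimum sits at a leaf.

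The convergence proved here is that of [14], for the distance (3.2). We do not reprove two later theorems: the extension to uniform rooted quadrangulations, due to Le Gall [8], and the Gromov–Hausdorff convergence, due to Le Gall [9] and Miermont [15]. Accounts of the Brownian snake as a Markov process, which we have avoided, can be found in [7, 11].

## APPENDIX

**A.1. Proof of Theorem 3.2.** Put $x=n^{1/4}$. The maps $\widetilde M_n$ and $M(T_n^+)$ differ only through $\xi$, so
$$\Delta_n:=d\big(\widetilde M_n,M(T_n^+)\big)=\frac1x\max_u\Big|\sum_{e\in[o,u]}(L_e-1)\Big|,$$
where $[o,u]$ runs over the $2n$ branches of the doddering tree. By Theorem 3.1, it is enough to show that $\Delta_n\to0$ in probability.

Fix $\varepsilon,A>0$. Condition on $T_n^+$, and assume that its largest label $R_*$ is at most $Ax$. Each branch then has at most $Ax$ edges. Put $y=\varepsilon x/5$ and $L'_e=L_e\mathbf 1_{\{L_e\le y\}}$. Since $2n\,\mathbb P(L>y)\to0$, we have $L'_e=L_e$ for all $e$ with probability tending to $1$. Since $\mathbb EL'_e\to1$, replacing $1$ by $\mathbb EL'_e$ changes each sum by $o(x)$, uniformly.

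Bennett's inequality [1] implies the following bound. If $\Sigma$ is a sum of independent centered variables bounded by $y$ in absolute value, and $\operatorname{Var}\Sigma\le w$, then
$$\mathbb P(|\Sigma|\ge z)\le2\Big(\frac{\mathrm e\,w}{yz}\Big)^{z/y}.$$
Take $\Sigma=\sum_{e\in[o,u]}(L'_e-\mathbb EL'_e)$, $w=Ax\,\mathbb EL^2$ and $z=\varepsilon x=5y$. The bound is $O(x^{-5})=o(1/n)$. A union bound over the branches gives
$$\limsup_n\mathbb P(\Delta_n>2\varepsilon)\le\limsup_n\mathbb P(R_*>Ax).$$
The right-hand side tends to $0$ as $A\to\infty$, by Theorem 3.1(i). □

## REFERENCES

[1] BENNETT, G. (1962). Probability inequalities for the sum of independent random variables. *J. Amer. Statist. Assoc.* **57** 33–45.

[2] CHASSAING, P. and SCHAEFFER, G. (2004). Random planar lattices and integrated superBrownian excursion. *Probab. Theory Related Fields* **128** 161–212.

[3] CORI, R. and VAUQUELIN, B. (1981). Planar maps are well labeled trees. *Canad. J. Math.* **33** 1023–1042.

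[4] JANSON, S. and MARCKERT, J.-F. (2005). Convergence of discrete snakes. *J. Theoret. Probab.* **18** 615–645.

[5] KAIGH, W. D. (1976). An invariance principle for random walk conditioned by a late return to zero. *Ann. Probab.* **4** 115–121.

[6] KIM, J. and POLLARD, D. (1990). Cube root asymptotics. *Ann. Statist.* **18** 191–219.

[7] LE GALL, J.-F. (1999). *Spatial Branching Processes, Random Snakes and Partial Differential Equations.* Birkhäuser, Basel.

[8] LE GALL, J.-F. (2006). A conditional limit theorem for tree-indexed random walk. *Stochastic Process. Appl.* **116** 539–567.

[9] LE GALL, J.-F. (2013). Uniqueness and universality of the Brownian map. *Ann. Probab.* **41** 2880–2960.

[10] LE GALL, J.-F. and MIERMONT, G. (2012). Scaling limits of random trees and planar maps. *Clay Math. Proc.* **15** 155–211.

[11] LE GALL, J.-F. and WEILL, M. (2006). Conditioned Brownian trees. *Ann. Inst. H. Poincaré Probab. Statist.* **42** 455–489.

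[12] MARCKERT, J.-F. and MIERMONT, G. (2007). Invariance principles for random bipartite planar maps. *Ann. Probab.* **35** 1642–1705.

[13] MARCKERT, J.-F. and MOKKADEM, A. (2003). States spaces of the snake and its tour—convergence of the discrete snake. *J. Theoret. Probab.* **16** 1015–1046.

[14] MARCKERT, J.-F. and MOKKADEM, A. (2006). Limit of normalized quadrangulations: The Brownian map. *Ann. Probab.* **34** 2144–2202.

[15] MIERMONT, G. (2013). The Brownian map is the scaling limit of uniform random plane quadrangulations. *Acta Math.* **210** 319–401.

[16] SCHAEFFER, G. (1998). Conjugaison d'arbres et cartes combinatoires aléatoires. Ph.D. thesis, Univ. Bordeaux I.
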